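\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Acyclic 4-manifolds with shadow complexity zero]
{Acyclic 4-manifolds with shadow complexity zero and cycles modulo three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assertion}{Assertion}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lk}{\mathrm{Lk}}

\begin{document}

\begin{abstract}
Naoe proved that an acyclic simple polyhedron whose singular set consists of circles
collapses onto a disk, and deduced that the $4$-ball is the only acyclic $4$-manifold
of shadow complexity zero. We give a short proof of both statements.
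If the collapsing got stuck, the vanishing of first cohomology modulo $2$ would let us
orient the remaining triangles so that their sum is a nonzero cycle modulo $3$.
The argument applies to every triangulation and needs neither a decomposition of the
polyhedron into pieces nor gleams.
\end{abstract}

\maketitle

\section*{Introduction}

A \emph{shadow} of a $4$-manifold $M$, in the sense of Turaev \cite{Turaev}, is a simple
polyhedron, properly and locally flatly embedded in $M$, onto which $M$ collapses.
Costantino \cite{Costantino} measured $4$-manifolds by their \emph{shadow complexity},
the least number of true vertices in a shadow. The closed $4$-manifolds of complexity zero
were determined by Martelli \cite{Martelli}, and Naoe \cite{Naoe} showed that $D^4$ is the
only acyclic $4$-manifold of complexity zero. Koda and Naoe \cite{KodaNaoe} built on this
result to treat acyclic $4$-manifolds of complexity at most two with boundary $S^3$.

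In this paper we give a short proof of Naoe's result and of the collapsing theorem behind it.

Our first statement concerns simplicial complexes. Let $\Theta$ be the graph made of two
points, its \emph{poles}, and three arcs joining them. An edge of a $2$-dimensional
simplicial complex is \emph{free} if it lies in exactly one triangle.

\begin{maintheorem}
\label{thm: free edge}
Let $L$ be a finite $2$-dimensional simplicial complex in which the link of every vertex
embeds topologically in $\Theta$. If $H^1(L;\Z_2)=0$ and $H_2(L;\Z_3)=0$, then $L$ has a
free edge.
\end{maintheorem}

The condition on links passes to subcomplexes, so Theorem \ref{thm: free edge} can be applied
again after each collapse. This gives \cite[Theorem 2]{Naoe}, in a form that allows any
triangulation and allows arcs in the singular set.

\begin{maintheorem}
\label{thm: collapse}
Let $X$ be an acyclic simple polyhedron without true vertices. Then every triangulation of $X$
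collapses simplicially onto one of its triangles. In particular, $X$ collapses onto $D^2$.
\end{maintheorem}

Since a collapsible manifold is a ball, the classification follows.

\begin{maincorollary}[{Naoe \cite[Corollary 3]{Naoe}}]
\label{cor: ball}
If $M$ is an acyclic $4$-manifold of shadow complexity zero, then $M$ is diffeomorphic to $D^4$.
\end{maincorollary}

The proof in \cite{Naoe} cuts the polyhedron into standard pieces, encodes it by Martelli's
graph, and reduces the graph by five moves in an induction with seven local cases. It relies
on Ikeda's theorem that an acyclic simple polyhedron without boundary has a true vertex
\cite[Theorem 1]{Ikeda}. The passage to $4$-manifolds then uses Turaev's reconstruction, a
formula for the gleams of a collapsed shadow \cite[Theorem 1]{Naoe}, and a boundary connected
sum decomposition along the singular arcs. We use none of these. In particular, we bypass the
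gleam formula and do not reprove it.

As a statement, Theorem \ref{thm: free edge} is a variant of Ikeda's theorem, which it contains.
The primes $2$ and $3$ appear already in the work of G\'omez-Larra\~naga, Gonz\'alez-Acu\~na and
Heil \cite{GGH} on connected simple polyhedra without boundary or true vertices. By analyzing
labeled graphs, they showed that such a polyhedron is never contractible, and is simply
connected exactly when its first homology over $\Z_6$ vanishes. Our contribution is to replace
the graph arguments by the direct construction of one cycle. Two of our devices are borrowed.
Orienting three sheets so that they induce the same orientation on their common edge is the
convention for $\Z_3$-manifolds \cite{MorganSullivan} and for Khovanov's foams \cite{Khovanov}.
Collapsing as far as possible within a class defined by an embedding condition on links comes
from Matveev's almost simple polyhedra \cite{Matveev}, and is applied to shadows in
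\cite[Section 1]{KodaNaoe}.

Section 1 fixes the terminology. Theorems \ref{thm: free edge} and \ref{thm: collapse} are
proved in Sections 2 and 3, and Section 4 contains the application to $4$-manifolds.

We write $\Z_n=\Z/n\Z$, and \emph{acyclic} means having the integral homology of a point.
A smooth manifold is always given its natural PL structure.

\section{Polyhedra, collapses and shadows}

Let $L$ be a finite simplicial complex of dimension at most $2$. The \emph{link} $\Lk(v;L)$ of
a vertex $v$ is the graph with a vertex $w$ for each edge $vw$ of $L$ and an edge $ab$ for each
triangle $vab$. Thus the valence of $w$ in $\Lk(v;L)$ is the number of triangles containing $vw$.

An \emph{elementary collapse} of $L$ removes either a free edge together with its triangle, or
a vertex lying in exactly one edge together with that edge. It preserves the homotopy type.
A \emph{simplicial collapse} is a sequence of elementary collapses. It gives a collapse of the
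underlying polyhedra in the PL sense \cite[Chapter 3]{RourkeSanderson}.

A compact polyhedron $X$ is \emph{simple} if the link of each point is homeomorphic to
(i) a circle, (ii) $\Theta$, (iii) the complete graph $K_4$, (iv) an arc, or
(v) the cone on three points. The points of type (iii) are the \emph{true vertices}.
Those of types (ii), (iii) and (v) form the \emph{singular set}, and those of types (iv) and (v)
form the \emph{boundary} $\partial X$. Every graph in this list except $K_4$ embeds in $\Theta$.

\begin{definition}
A \emph{shadow} of a compact oriented smooth $4$-manifold $M$ with boundary is a locally flat
simple subpolyhedron $X\subset M$ such that $X\cap\partial M=\partial X$ and $M$ collapses
onto $X$. We say that $M$ has \emph{shadow complexity zero} if it has a shadow without true
vertices.
\end{definition}

Of the conditions on the embedding, we will use only that $M$ collapses onto $X$.

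\section{Proof of Theorem \ref{thm: free edge}}

Suppose that $L$ satisfies the hypotheses and has no free edge. A graph embedded in $\Theta$
has valence at most $3$, so each edge of $L$ lies in $0$, $2$ or $3$ triangles.

\begin{definition}
A choice of orientations of the triangles containing an edge $e$ is \emph{coherent at $e$} if
\begin{itemize}
\item there are two such triangles and they induce opposite orientations on $e$, or
\item there are three and they all induce the same orientation on $e$.
\end{itemize}
We impose no condition at an edge that lies in no triangle.
\end{definition}

In a coherent choice, the orientation of one triangle determines the others. Hence
\begin{itemize}
\item[$(*)$] two choices coherent at $e$ either agree on all the triangles containing $e$ or
disagree on all of them.
\end{itemize}

\begin{assertion}
\label{assrt: local}
For each vertex $v$ there is a choice $o_v$ of orientations of the triangles containing $v$
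that is coherent at every edge containing $v$.
\end{assertion}

\begin{proof}
Let $\Gamma\subset\Theta$ be $\Lk(v;L)$ with its isolated vertices deleted. All vertices of
$\Gamma$ have valence $2$ or $3$, so $\Gamma$ contains every arc of $\Theta$ whose interior it
meets, and it is not a single arc. Thus $\Gamma$ is empty, a circle, or $\Theta$. In the first
case there is nothing to choose. Direct the edges of $\Gamma$ cyclically in the second case, and
direct all three arcs from one pole to the other in the third. Then each bivalent vertex has
one incoming and one outgoing edge, and each trivalent vertex is a source or a sink.

For an edge of $\Gamma$ directed from $a$ to $b$, orient the corresponding triangle as $[v,a,b]$.
It induces the orientation $[v,a]$ on $va$ and $-[v,b]$ on $vb$. So the two triangles at a
bivalent vertex $w$ of $\Gamma$ induce opposite orientations on $vw$, and the three triangles at
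a trivalent vertex $w$ induce the same one.
\end{proof}

\begin{assertion}
\label{assrt: global}
The triangles of $L$ can be oriented coherently at all edges simultaneously.
\end{assertion}

\begin{proof}
Choose $o_v$ for every vertex $v$ by Assertion \ref{assrt: local}. Let $vw$ be an edge lying in
some triangle. By $(*)$, the choices $o_v$ and $o_w$ agree on all the triangles containing $vw$
or disagree on all of them. Set $\varepsilon(vw)=0\in\Z_2$ in the first case and
$\varepsilon(vw)=1$ in the second, and set $\varepsilon=0$ on the other edges.

For a triangle $uvw$, pass through the orientations given to it by $o_u,o_v,o_w,o_u$ in turn.
The orientation changes an even number of times, so
\[
\varepsilon(uv)+\varepsilon(vw)+\varepsilon(wu)=0 .
\]
Thus $\varepsilon$ is a cocycle. Since $H^1(L;\Z_2)=0$, there is a $\Z_2$-valued function $\eta$
on the vertices with $\varepsilon(vw)=\eta(v)+\eta(w)$ for every edge $vw$.

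Reverse all the orientations in $o_v$ whenever $\eta(v)=1$. This preserves coherence, and now
each triangle receives the same orientation from its three vertices. These orientations are
coherent at each edge $vw$, since they agree there with $o_v$.
\end{proof}

Let $z$ be the sum of all the triangles of $L$, oriented as in Assertion \ref{assrt: global}.
The coefficient of each edge in $\partial z$ is $0$ or $\pm3$, so $z$ is a cycle modulo $3$.
It is nonzero modulo $3$, and $L$ has no $3$-simplices. Hence $H_2(L;\Z_3)\neq0$.
This contradiction proves Theorem \ref{thm: free edge}. \qed

\begin{remark}
None of the three hypotheses can be dropped. The projective plane satisfies all of them except
$H^1(L;\Z_2)=0$. A disk attached to a circle by a connected threefold covering satisfies all
except $H_2(L;\Z_3)=0$. Ikeda's abalone \cite{Ikeda}, which is contractible and has one true
vertex, satisfies all except the condition on links. No triangulation of these spaces has a
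free edge. At a true vertex it is Assertion \ref{assrt: local} that fails: since $K_4$ is not
bipartite, its vertices cannot all be sources or sinks.
\end{remark}

\section{Proof of Theorem \ref{thm: collapse}}

Let $K$ be a triangulation of $X$. As $X$ has no true vertices, every vertex link of $K$ embeds
in $\Theta$, and so does every vertex link of a subcomplex. If $K$ collapses simplicially
onto $L$, then $L$ is acyclic, and $H^1(L;\Z_2)$ and $H_2(L;\Z_3)$ vanish by the universal
coefficient theorem. By Theorem \ref{thm: free edge}, such an $L$ has a free edge as long as it
has a triangle. We can therefore remove triangles one at a time by elementary collapses, until
we reach a subcomplex $L$ with exactly one triangle $\sigma$.

The quotient $|L|/\sigma$ is an acyclic graph, that is, a tree. Unless it is a point, it has a
leaf other than the image of $\sigma$. This leaf is a vertex of $L$ lying in exactly one edge,
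and we remove the two by an elementary collapse. Repeating this, we arrive at $\sigma$. \qed

\section{Application to $4$-manifolds}

We need two classical facts. They belong to regular neighborhood theory and smoothing theory,
both of which are also used in \cite[Section 2]{Naoe}.

\begin{proposition}[{Whitehead \cite{Whitehead}; see \cite[Chapter 3]{RourkeSanderson}}]
\label{prop: Whitehead}
A compact PL manifold that collapses to a point is a PL ball.
\end{proposition}

\begin{proposition}[{Munkres \cite{Munkres}, Cerf \cite{Cerf}; see also \cite{HirschMazur}}]
\label{prop: smoothing}
A smooth $4$-manifold that is PL homeomorphic to $D^4$ is diffeomorphic to $D^4$.
\end{proposition}

\begin{proof}[Proof of Corollary \ref{cor: ball}]
Choose a shadow $X$ of $M$ with no true vertices. Since $M$ collapses onto $X$, the polyhedron
$X$ is acyclic. By Theorem \ref{thm: collapse} it collapses onto a triangle, and hence to a
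point. Therefore $M$ collapses to a point. It is a PL $4$-ball by
Proposition \ref{prop: Whitehead}, and is diffeomorphic to $D^4$ by
Proposition \ref{prop: smoothing}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Cerf}
J. Cerf, \emph{Sur les diff\'eomorphismes de la sph\`ere de dimension trois $(\Gamma_4=0)$},
Lecture Notes in Math. 53, Springer, 1968.

\bibitem{Costantino}
F. Costantino, \emph{Complexity of $4$-manifolds}, Experiment. Math. \textbf{15} (2006), 237--249.

\bibitem{GGH}
J. C. G\'omez-Larra\~naga, F. Gonz\'alez-Acu\~na and W. Heil,
\emph{$2$-dimensional stratifolds}, arXiv:1505.03188.

\bibitem{HirschMazur}
M. W. Hirsch and B. Mazur, \emph{Smoothings of piecewise linear manifolds},
Ann. of Math. Studies 80, Princeton Univ. Press, 1974.

\bibitem{Ikeda}
H. Ikeda, \emph{Acyclic fake surfaces}, Topology \textbf{10} (1971), 9--36.

\bibitem{Khovanov}
M. Khovanov, \emph{$sl(3)$ link homology}, Algebr. Geom. Topol. \textbf{4} (2004), 1045--1081.

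\bibitem{KodaNaoe}
Y. Koda and H. Naoe, \emph{Shadows of acyclic $4$-manifolds with sphere boundary},
Algebr. Geom. Topol. \textbf{20} (2020); arXiv:1905.00809.

\bibitem{Martelli}
B. Martelli, \emph{Four-manifolds with shadow-complexity zero},
Int. Math. Res. Not. (2011), 1268--1351; arXiv:0909.0168.

\bibitem{Matveev}
S. Matveev, \emph{Algorithmic topology and classification of $3$-manifolds},
Algorithms and Computation in Math. 9, Springer, 2003.

\bibitem{MorganSullivan}
J. W. Morgan and D. P. Sullivan,
\emph{The transversality characteristic class and linking cycles in surgery theory},
Ann. of Math. (2) \textbf{99} (1974), 463--544.

\bibitem{Munkres}
J. Munkres, \emph{Obstructions to the smoothing of piecewise-differentiable homeomorphisms},
Ann. of Math. (2) \textbf{72} (1960), 521--554.

\bibitem{Naoe}
H. Naoe, \emph{Shadows of $4$-manifolds with complexity zero and polyhedral collapsing},
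Proc. Amer. Math. Soc. \textbf{145} (2017), 4561--4572; arXiv:1605.00250.

\bibitem{RourkeSanderson}
C. P. Rourke and B. J. Sanderson, \emph{Introduction to piecewise-linear topology},
Ergeb. Math. Grenzgeb. 69, Springer, 1972.

\bibitem{Turaev}
V. G. Turaev, \emph{Quantum invariants of knots and $3$-manifolds},
de Gruyter Studies in Math. 18, Walter de Gruyter, 1994.

\bibitem{Whitehead}
J. H. C. Whitehead, \emph{Simplicial spaces, nuclei and $m$-groups},
Proc. London Math. Soc. (2) \textbf{45} (1939), 243--327.

\end{thebibliography}

\end{document}
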